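\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[The fourth dimension quotient]{The least order of a group with non-trivial fourth dimension quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the least order of a group whose fourth integral dimension subgroup differs from the fourth term of its lower central series is $2^{36}$. In particular, Rips' counterexample to the dimension subgroup conjecture, of order $2^{38}$, is not the smallest one.
\end{abstract}
\maketitle

\noindent MSC2020: 20C05, 20D15, 20F14

\section*{Introduction}

Let $G$ be a group and $\mathfrak g$ the augmentation ideal of $\mathbb Z[G]$. The $n$th {\it dimension subgroup} $D_n(G)=G\cap(1+\mathfrak g^n)$ contains the term $\gamma_n(G)$ of the lower central series. The two subgroups coincide for $n\leq 3$ and, by a theorem of Passi \cite{Passi}, for $n=4$ when $G$ is a finite $p$-group with $p$ odd. The conjecture that they always coincide was disproved in 1972 by Rips \cite{Rips}, with a group of order $2^{38}$ in which $D_4\neq\gamma_4$. Tahara \cite{Tahara} then described $D_4(G)$ in general, and Hartl, Mikhailov and Passi \cite{HMP} related $D_4(G)/\gamma_4(G)$ to derived functors. The abelian groups which occur as $D_n(G)/\gamma_n(G)$ have recently been classified by Tursunbaev \cite{Tur}, following work of Bartholdi and Mikhailov \cite{BM}.

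These results leave open how small $G$ itself can be. In his ICM 2022 survey, Mikhailov \cite[Section 5]{ICM} suggests that Rips' group is the smallest finite group with $D_4\neq\gamma_4$. Our aim is to determine the minimum, and it turns out to be smaller. The main result (Theorem \ref{main}) is that
$$\min\{\,|G|\ :\ D_4(G)\neq\gamma_4(G)\,\}=2^{36}.$$
The proof uses no computer calculation. The lower bound concerns $n=4$ only.

In Section 1 we construct a group of order $2^{36}$ with $D_4\neq\gamma_4$ (Theorem \ref{example}). In Section 2 we attach to a non-trivial element of $D_4(G)/\gamma_4(G)$ alternating forms on the duals of certain quotients of $G_{ab}$. None of these forms is {\it bipartite}, that is, none admits a decomposition into two isotropic direct summands (Proposition \ref{obstruction}). In Section 3 we show that all alternating forms on small abelian $2$-groups are bipartite (Theorem \ref{types}). The lower bound is deduced in Section 4.

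General references on dimension subgroups are \cite{Gupta} and \cite{MPbook}. We write $g^h=h^{-1}gh$, $[g,h]=g^{-1}g^h$ and $G'=\gamma_2(G)$.

\section{A group of order $2^{36}$}

As in Rips' example, the element of $D_4$ will be a product of three commutators in generators of orders $4$, $16$, $64$ modulo $G'$. In our group two of the commutators of these generators serve as generators of $G'/\gamma_3(G)$, which allows $\gamma_3(G)$ to have order only $64$.

Recall the construction of cyclic extensions. Let $\sigma$ be an automorphism of a group $H$ which fixes $h\in H$, and suppose that $\sigma^n$ is conjugation by $h$. Then there is a group $\langle H,s\rangle$ of order $n|H|$ in which $s$ acts on $H$ as $\sigma$ and $s^n=h$.

Let $H_0$ be the abelian group of order $2^{24}$ with generators $a,p,q,r,c$ and relations
$$c^{64}=1,\quad p^{64}=c^{32},\quad q^4=c^{34},\quad r^{16}=c^{36},\quad a^{64}=p^{32}.$$
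Adjoin $x$, $y$, $t$ in turn as follows, generators which are not mentioned being fixed:
\begin{align*}
&q^x=qc^{16}, && x^4=p^2r;\\
&r^y=rc^4,\quad x^y=xc, && y^{16}=p^4q^{-1};\\
&a^t=ap,\quad p^t=pc,\quad x^t=xq,\quad y^t=yr, && t^{64}=q^2r^{-4}.
\end{align*}

\begin{theorem}\label{example}
These relations define a group $G$ of order $2^{36}$ with $\gamma_4(G)=1$ and $1\neq c^{32}\in D_4(G)$.
\end{theorem}

\begin{proof}
In each of the three steps the proposed power is fixed by the proposed map. The first map is an automorphism of $H_0$ of order $4$. The second preserves the relations of $\langle H_0,x\rangle$. Its $16$th power fixes $H_0$ and sends $x$ to $xc^{16}$, as does conjugation by $p^4q^{-1}$.

The group $\langle H_0,x,y\rangle$ has class two, and the non-trivial commutators of its generators are $[q,x]=c^{16}$, $[r,y]=c^4$, $[x,y]=c$. The third map preserves these relations. It also preserves the power relations, since
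$$(ap)^{64}=(pc)^{32},\quad (xq)^4=x^4q^4c^{96}=x^4c^2,\quad (yr)^{16}=y^{16}r^{16}c^{480}=y^{16}c^4.$$
Being onto, it is an automorphism. Its $64$th power fixes $p,q,r,c$ and acts by
$$a\mapsto ap^{64}c^{2016}=a,\qquad x\mapsto xq^{64}=xc^{32},\qquad y\mapsto yr^{64}=yc^{16},$$
which is conjugation by $q^2r^{-4}$. Thus $|G|=2^{24+2+4+6}$. Clearly $G'=\langle p,q,r,c\rangle$, $\gamma_3(G)=\langle c\rangle$ and $\gamma_4(G)=1$.

Each factor of
$$w=[x^{32},y]\,[x^{64},t]\,[y^{128},t]=[p^{16}r^8,y]\,[p^{32}r^{16},t]\,[p^{32}q^{-8},t]$$
equals $c^{32}$, and so $w=c^{32}$. Let $(g,h,n)$ be one of $(x,y,32)$, $(x,t,64)$, $(y,t,128)$. Then $g^n,h^n\in G'$ and $\binom n2(g-1)\in\mathfrak g^2$. Hence, modulo $\mathfrak g^4$,
$$(g^n-1)(h-1)\equiv n(g-1)(h-1)\equiv(g-1)(h^n-1),$$
and therefore $[g^n,h]-1\equiv(g-1)(h^n-1)-(h-1)(g^n-1)$. On adding these three congruences we obtain
\begin{multline*}
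w-1\equiv(x-1)(y^{32}t^{64}-1)+(y-1)(x^{-32}t^{128}-1)\\-(t-1)(x^{64}y^{128}-1).
\end{multline*}
Modulo $\gamma_3(G)$ we have $y^{32}t^{64}=(p^2r^{-1})^4$, $x^{-32}t^{128}=(pr)^{-16}$ and $x^{64}y^{128}=1$. Since $4(x-1)$ and $16(y-1)$ lie in $\mathfrak g^2$, all three terms lie in $\mathfrak g^4$.
\end{proof}

\section{Derived functors and alternating forms}

Put $\mathbb T=\mathbb Q/\mathbb Z_{(2)}$. For a finite abelian $2$-group $X$, let $X^*=\operatorname{Hom}(X,\mathbb T)$ and $X[d]=\{x\in X: dx=0\}$. A {\it basis} of $X$ is a set of generators of the summands in a decomposition into non-trivial cyclic groups.

Throughout this section $G$ is a finite $2$-group with $\gamma_4(G)=1$, so that $G'$ is abelian. Let $A=G_{ab}$, and let $x_1,\dots,x_n\in G$ map to a basis of $A$, with orders $d_1\leq\dots\leq d_n$. We need the following result of Tahara \cite{Tahara} (see also \cite[Chapter IV]{Gupta}).

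\begin{theorem}\label{tahara}
Every $w\in D_4(G)$ can be written as $w=\prod_{i<j}[x_i^{V_{ij}},x_j]$, where $(V_{ij})$ is a skew-symmetric integer matrix such that

$(i)$ for $i<j$, $V_{ij}$ is divisible by $d_j$ and by $2d_i$;

$(ii)$ $\prod_j x_j^{V_{ij}}\in (G')^{d_i}\gamma_3(G)$ for every $i$.
\end{theorem}

Condition (i) is usually written as $V_{ij}=u_{ij}d_j$ with $d_i\mid u_{ij}\binom{d_j}2$, which is equivalent for $2$-groups.

Suppose that $1\neq w\in D_4(G)$, and choose $\lambda\in(G')^*$ with $\lambda(w)\neq0$. For $g\in G'$ define $\bar g\in A^*$ by $\bar g(hG')=\lambda([g,h])$, and let
$$B=\{\bar g: g\in G'\}\leq A^*.$$
The group $B$ is a quotient of $G'/\gamma_3(G)$, and hence of $\Lambda^2(A)$.

Write $A=E/D$, where $E$ is the free $\mathbb Z_{(2)}$-module on $e_1,\dots,e_n$ and $e_i$ maps to $x_iG'$. We regard elements of $A^*$ as functions on $E$. Put
$$V=\sum_{i,j}V_{ij}\,e_i\otimes e_j\ \in\ \Lambda^2(E)\cap(E\otimes D).$$
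For an alternating form $\omega$ on $E$, the value $\omega(V)=\sum_{i<j}V_{ij}\,\omega(e_i,e_j)$ does not depend on the basis.

\begin{proposition}\label{linear}
There is an alternating form $\omega:E\times E\to\mathbb T$ such that

$(i)$ $\omega(s,-)\in B$ for all $s\in D$;

$(ii)$ the map $E\otimes D\to A\otimes B$, $e\otimes s\mapsto e\otimes\omega(s,-)$, kills $V$;

$(iii)$ $\omega(V)\neq0$;

$(iv)$ if $z\geq1$, $2^zB=0$ and $2^{2z}\lambda=0$, then $2^{2z}\omega=0$.
\end{proposition}

\begin{proof}
Let $b_i,c_{ik}\in B$ be the images of $x_i^{d_i}$ and $[x_i,x_k]$. Note that $c_{ik}$ is killed by both $d_i$ and $d_k$. We have
$$b_i(e_k)=d_i\lambda([x_i,x_k])+\varepsilon_{ik},\qquad \varepsilon_{ik}=\tbinom{d_i}2c_{ik}(e_i)=\tfrac{d_i}2c_{ik}(e_i)\in\{0,\tfrac12\}.$$
We have to absorb the terms $\varepsilon_{ik}$.

Fix $d$, let $J=\{i: d_i=d\}$, and identify $\{0,\frac12\}$ with $\mathbb F_2$. Each $\eta\in\frac d2B[d]$ gives a linear form $\eta(\xi)=\sum_{l\in J}\xi_l\eta(e_l)$ on $\mathbb F_2^J$. For $\xi\in\mathbb F_2^J$ we have
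$$Q(\xi):=\sum_{i<k}(\varepsilon_{ik}+\varepsilon_{ki})\xi_i\xi_k=\sum_{i<k}\xi_i\xi_k\,(\tfrac d2c_{ik})(\xi),$$
because the terms with three distinct indices cancel by the Hall--Witt identity. Thus the quadratic form $Q$ vanishes on the common kernel of our linear forms. On choosing coordinates in which this kernel is a coordinate subspace, we see that $Q$ lies in the ideal which they generate. So $Q(\xi)=\sum_{i\in J}\xi_i\eta_i(\xi)$ with $\eta_i\in\frac d2B[d]$.

Do this for every $d$, and set $\theta_{ik}=\varepsilon_{ik}+\eta_i(e_k)\in\{0,\frac12\}$. Then $\theta_{ii}=0$; $\theta_{ik}=\theta_{ki}$ if $d_i=d_k$; and $\theta_{ik}=0$ if $d_i>d_k$. For $i<k$ define
$$\omega(e_i,e_k)=\lambda([x_i,x_k])+\begin{cases}0,&\theta_{ik}=0,\\ 1/(2d_i),&\theta_{ik}=\frac12.\end{cases}$$
The resulting alternating form satisfies $\omega(d_ie_i,-)=b_i+\eta_i$, which gives (i). If $\theta_{ik}\neq0$, then $\frac{d_i}2B\neq0$, and (iv) follows.

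By Theorem \ref{tahara}(i), the element $(V_{ij}/d_j)\eta_j$ is zero if $d_j\leq d_i$, and lies in $d_iB$ if $d_j>d_i$. Theorem \ref{tahara}(ii) therefore gives $\omega(\sum_jV_{ij}e_j,-)\in d_iB$ for all $i$, which is (ii). Finally,
$$\omega(V)=\sum_{i<j}\frac{V_{ij}}{d_i}(b_i+\eta_i)(e_j)=\sum_{i<j}\frac{V_{ij}}{d_i}b_i(e_j)=\lambda(w)\neq0.$$
\end{proof}

Let $K\leq A$ be the annihilator of $B$, so that $A/K\cong B^*$. By Proposition \ref{linear}(i), $\omega$ induces an alternating form on $K$. Let $L\leq K$ be isotropic for this form, with preimage $D_L$ in $E$. For $\chi,\psi\in(A/L)^*$ choose linear lifts $\tilde\chi,\tilde\psi:E\to\mathbb Q$, and put
$$v_L(\chi,\psi)=(\tilde\chi\otimes\tilde\psi)(V)\in\mathbb T.$$
Since $V$ lies in both $E\otimes D_L$ and $D_L\otimes E$, this is a well-defined alternating form on $(A/L)^*$. It represents the class of $V$ in the derived functor of the symmetric square,
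$$L_1\operatorname{SP}^2(A/L)=\frac{\Lambda^2(E)\cap(E\otimes D_L)}{\Lambda^2(D_L)}.$$
For this Koszul description and its connection with dimension subgroups, see \cite{HMP} and \cite{MP}.

The {\it graph} of an alternating form with respect to a basis has the basis vectors as vertices, two of them being joined when they are not orthogonal. The {\it order} of an edge is the order of the corresponding value of the form. A form is bipartite exactly when it has a bipartite graph in some basis.

\begin{proposition}\label{obstruction}
For every isotropic $L\leq K$, the form $v_L$ is not bipartite.
\end{proposition}

\begin{proof}
Any basis of $(A/L)^*$ is dual to a basis of $A/L$. As $\mathbb Z_{(2)}$ is local, the latter lifts to part of a basis of $E$ whose other members lie in $D_L$. We reuse the letters $e_i$, $d_i$, $V_{ij}$ for this new basis. Thus $D_L$ is spanned by the $d_ie_i$, where now $d_i\geq1$, and the values of $v_L$ on the given basis are the $V_{ij}/d_id_j$.

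Put $t_{ij}=t_{ji}=V_{ij}\,\omega(e_i,e_j)$. Since $\omega(D_L,D_L)=0$, we have $t_{ij}=0$ whenever $d_id_j$ divides $V_{ij}$. This covers the case in which $d_i=1$ or $d_j=1$, so $t_{ij}=0$ unless $ij$ is an edge of the graph. By Proposition \ref{linear}(ii), the image of $V$ in $(A/L)\otimes B$ is zero. That is, $\omega(\sum_jV_{ij}e_j,-)\in d_iB$. Evaluating at $e_i$, and using $B(d_ie_i)=0$, we get $\sum_jt_{ij}=0$ for every $i$. If the graph were bipartite, the sum of these equations over one of its two sides would read $\omega(V)=0$.
\end{proof}

\section{Bipartite forms}

An abelian group has {\it type} $(f_1,f_2,\dots)$ if it is isomorphic to $\bigoplus\mathbb Z/2^{f_i}$ with $f_1\geq f_2\geq\cdots$. The $f_i$ are its {\it invariants}, and are taken to be zero beyond the rank. Their sum is its {\it length}.

\begin{theorem}\label{types}
Every alternating form $v:X\times X\to\mathbb T$ on a finite abelian $2$-group $X$ of type $(f_1,f_2,\dots)$ is bipartite in each of the following cases:

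$(i)$ $f_2\leq3$;

$(ii)$ $f_3\leq1$;

$(iii)$ $f_3=2$ and $f_1-f_2\leq1$;

$(iv)$ $X$ has rank three and two of $f_1,f_2,f_3$ differ by at most one, or $X$ has type $(6,6,4,1)$;

$(v)$ $f_1\leq5$ and $X$ has length at most $15$.
\end{theorem}

We need two lemmas. A {\it flag} in $X$ is a chain of subgroups $2X\leq F_1\leq\dots\leq F_s=X$; it is {\it trivial} if $F_1=X$. A basis is {\it adapted} to the flag if each $F_j$ is generated by $2X$ and the basis vectors which it contains. Adapted bases exist. Indeed, the images of the $F_j$ and of the $X[2^i]$ form two chains of subspaces of $X/2X$. Such chains have a common basis, and we lift its members to elements of least possible order.

The {\it level} of $x$ is the least $j$ with $x\in F_j$. A {\it move} replaces a basis vector $x$ by $x+kx'$, where $x'$ is another basis vector and the order of $kx'$ is at most that of $x$. If $x'$ has higher level than $x$, we require $k$ to be even. Moves take adapted bases to adapted bases.

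Call a set of basis vectors {\it tight} if their orders lie in $\{2^f,2^{f+1}\}$ for some $f$, and they can be listed so that neither orders nor levels decrease. In such a list any multiple of an earlier vector may be added to a later one, and any even multiple of a later vector may be added to an earlier one. Vectors of equal order always form a tight set.

\begin{lemma}\label{tight}
$(i)$ By moves within a tight set, one can arrange that each of its vectors has at most one neighbour in the set.

$(ii)$ If an adapted basis consists of a tight set and one more vector, or of two tight pairs, then some adapted basis has a bipartite graph.
\end{lemma}

\begin{proof}
(i) Among the edges $xx'$ of maximal order in the set, take one with $x$ earliest, and then with $x'$ earliest. Make every other vector $y$ of the set orthogonal to $x$ and $x'$ by adding $kx+k'x'$ to it. If $y$ precedes $x$, then $v(y,x')$ does not have maximal order, so $k$ is even. Likewise $k'$ is even if $y$ precedes $x'$. Continue with the remaining vectors.

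(ii) In the first case apply (i). For each edge $xx'$ left in the tight set, one move between $x$ and $x'$ makes one of them orthogonal to the extra vector. The graph is then a forest.

In the second case consider the $2\times2$ matrix of values of $v$ between the two pairs. Take an entry of maximal order, in the earliest possible row and then the earliest possible column. As in (i), moves clear the other entries in its row and column. The graph is then contained in a $4$-cycle.
\end{proof}

The second lemma replaces basis vectors of small order by a flag. Assume that $X$ is {\it reduced}, by which we mean that it has no orthogonal direct summand of rank two. Then two basis vectors of order $4$ are never joined by an edge of order $4$, and consequently
\begin{equation}\label{four}
2v(X[4],X[4])=0.
\end{equation}
Call $t\in X$ {\it small} if $4t=0$ and $2v(t,X)=0$. Let $\mathcal T$ be a set of small basis vectors which contains all basis vectors of order $2$. This set is tight for the trivial flag. If an edge were left in it after applying Lemma \ref{tight}(i), then all basis vectors outside $\mathcal T$ could be made orthogonal to the two ends by adding these ends to them. Since $X$ is reduced, the span of $\mathcal T$ is therefore isotropic.

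Let $P$ be the span of the basis vectors of order $4$ outside $\mathcal T$, and $W$ the span of those of order at least $8$. Apply Gaussian elimination to the pairing between $\mathcal T$ and $P/2P$, treating the vectors of order $2$ first. We obtain $t_1,\dots,t_r\in\mathcal T$ and $P=\langle x_1\rangle\oplus\dots\oplus\langle x_r\rangle\oplus P_0$, such that the only edges between $\mathcal T$ and $P$ are the $t_ix_i$. By adding the $x_i$ to the basis vectors of $W$, we make $t_1,\dots,t_r$ orthogonal to $W$.

Let $t_{r+1},\dots,t_k$ be the other members of $\mathcal T$. Choose the numbering so that the orders of $t_1,\dots,t_r$ do not increase and those of $t_{r+1},\dots,t_k$ do not decrease. Set
$$Y=P_0\oplus W,\qquad H=\bigl(Y/(2Y+Y[4])\bigr)^*,\qquad U=\{v(y,-)|_Y: y\in Y[2]\}.$$
Let $\alpha_j$ be the restriction to $Y$ of $v(2x_j,-)$ if $j\leq r$, and of $v(t_j,-)$ if $j>r$. By \eqref{four} and $Y[2]=2Y[4]$, the $\alpha_j$ and $U$ lie in $H$. Put $U_j=U+\langle\alpha_1,\dots,\alpha_j\rangle$.

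Given a decomposition $Y=Y_+\oplus Y_-$, call a character of $Y$ {\it homogeneous} if it kills $Y_+$ or $Y_-$. Call a group of characters homogeneous if it is generated by such characters. When $Y_+$ and $Y_-$ are isotropic, both $U$ and $H$ are homogeneous.

\begin{lemma}\label{remove}
Suppose that $Y=Y_+\oplus Y_-$ with $Y_\pm$ isotropic and all $U_j$ homogeneous. Then $v$ is bipartite. If $r=0$ and all $t_j$ have order $2$, it suffices that $U_k$ be homogeneous.
\end{lemma}

\begin{proof}
The following changes of basis preserve the arrangement above.
\begin{itemize}
\item For $l<j\leq r$, add $x_l$ to $x_j$ and simultaneously $t_j$ to $t_l$.
\item For $j\leq r$, add an element of $Y[4]$ to $x_j$.
\item For $j>r$, add to $t_j$ some $2x_l$, some $t_l$ with $r<l<j$, or an element of $Y[2]$.
\end{itemize}
They allow us to alter $\alpha_j$ by any element of $U_{j-1}$, where $U_0=U$. Hence we may assume that every $\alpha_j$ is homogeneous. In the last case of the lemma we may also change the basis of $\langle\mathcal T\rangle$ arbitrarily, and we reach the same conclusion.

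Choose bases of $Y_+$ and $Y_-$, and let them start the two sides of a partition. For $j>r$, place $t_j$ on a side killed by $\alpha_j$. For $j\leq r$, place $x_j$ on a side killed by $\alpha_j$, and $t_j$ on the other side. Any edge within one side now has order $2$, and joins some $x_j$ to a basis vector $y$ of order at least $4$. Since $x_j$ is the only neighbour of $t_j$, replacing $y$ by $y+t_j$ removes this edge and changes no other.
\end{proof}

Unless otherwise stated, we give $Y$ the flag formed by the annihilators of the groups $\langle\alpha_1,\dots,\alpha_j\rangle$. By Lemma \ref{remove}, $v$ is bipartite whenever Lemma \ref{tight}(ii) applies to $Y$. The same is true if the $\alpha_j$ are first altered by elements of $U$. Vectors of order $4$ have the lowest level. Hence {\it the basis vectors of $Y$ of orders $4$ and $8$ form a tight set}.

\begin{proof}[Proof of Theorem \ref{types}]
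The list of types in the theorem is closed under deleting two invariants. By induction on the rank we may therefore assume that $X$ is reduced. Unless otherwise stated, $\mathcal T$ is the set of basis vectors of order $2$.

In case (ii), $Y$ has rank at most two. In cases (i) and (iv), all but at most one of the basis vectors of $Y$ form a tight set. These cases follow.

\medskip\noindent
(iii) We may assume that $f_2\geq4$, so that $W$ and $H$ have rank two. Choose the basis and $\mathcal T$ so that no element of $P\setminus2P$ is small. If $P_0=0$, then $Y$ has rank two. If $P_0$ has rank one, then $U\neq0$, and so every $U_j$ equals $U$ or $H$. We may then use the trivial flag on $Y$, for which the basis of $W$ is tight. In the remaining case $P_0$ has rank two and pairs perfectly with $W/4W$. Take an adapted basis of $W$ and the dual basis of $P_0$. The graph of $Y$ is then contained in a $4$-cycle.

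\medskip\noindent
(v) By the previous cases we may assume that $f_2\geq4$ and $f_3\geq3$.

If $Y$ has rank three, then it has two equal invariants or it has type $(5,4,3)$. In the latter case either $k\leq1$, or $r=0$ and all $t_j$ have order $2$. So a flag with two levels suffices. The levels cannot then decrease strictly from order $8$ to order $16$ and again from $16$ to $32$. Hence there is always a tight pair.

If $Y$ has type $(4,4,3,2)$, $(4,4,3,3)$, $(5,5,3,2)$, $(4,4,4,2)$ or $(4,4,4,3)$, then Lemma \ref{tight}(ii) applies. It also applies to the types $(5,4,3,3)$ and $(5,4,4,2)$, which have length $15$, so that the flag is trivial. Two types remain.

\medskip\noindent
{\it Type $(5,4,3,2)$.} Let $a,b,c,d$ be an adapted basis of $Y$, of orders $4,8,16,32$. The pair $\{a,b\}$ is tight. So is $\{c,d\}$, unless $\mathcal T=\{t\}$ and $\alpha_1$ kills $Y[8]$ but not $Y[16]$. We may therefore assume that every element of $\alpha_1+U$ has this property. Then $U$ kills $Y[16]$, that is,
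$$2v(a,b)=2v(a,c)=4v(b,c)=0.$$
Moreover, $c$ is the only neighbour of $t$.

If $v(b,d)$ has order $8$, add an even multiple of $b$ to $a$ so that $v(a,d)=0$. This makes $a$ small. Whenever $a$ is small, start again with $\mathcal T=\{t,a\}$ and $t_1=t$. The new $Y$ has type $(5,4,3)$, and its basis vector of order $16$ has the highest level. Its vectors of orders $8$ and $16$ thus form a tight pair, and we are done.

Otherwise $v(a,d)$ has order $4$ and $4v(b,d)=0$. Remove the edge $bd$ by adding a multiple of $a$ to $b$, and then the edge $ac$ by adding a multiple of $t$ to $a$. Only the edges $ab,bc,cd,da,ct$ can remain, and they form a bipartite graph.

\medskip\noindent
{\it Type $(4,4,3,2,2)$.} Here $X=Y=P\oplus\langle b\rangle\oplus C$, with $b$ of order $8$ and $C$ of type $(4,4)$. If some basis contains a small vector $t$, then the choice $\mathcal T=\{t\}$ leads to type $(4,4,3)$ or $(4,4,3,2)$, and Lemma \ref{tight}(ii) applies. So assume that no basis contains a small vector.

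Suppose first that $2v(P,b)=0$. Then $P$ pairs perfectly with $C/4C$, and so $2b+u$ is orthogonal to $C$ for some $u\in P$. The element $2b+u$ is small, whence $u\in2P$ and $4v(b,C)=0$. By adding an element of $P$ to $b$, we can thus make $b$ orthogonal to $C$. Choose a basis of $P$ with one vector orthogonal to $b$, and a dual basis of $C$. The graph is contained in a $4$-cycle with one pendant edge.

Suppose next that $2v(P,b)\neq0$. Choose a basis $a,a'$ of $P$ with $v(a,b)$ of order $4$ and $v(a',b)=0$. By adding a multiple of $2b$ to $a'$, and multiples of $b$ to the generators of $C$, we make $b$ the only neighbour of $a$. Choose a basis $c,c'$ of $C$ with $v(a',c')=0$. If $v(b,c')$ has order $8$, remove the edge $bc$ by adding a multiple of $c'$ to $c$. If not, remove the edge $bc'$ by adding a multiple of $a$ to $c'$. In both cases the graph becomes a forest.
\end{proof}

Combining Theorem \ref{types} with Passi's theorem and with Proposition \ref{obstruction} for $L=0$, we obtain the following.

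\begin{corollary}
If $G$ is a finite group and the Sylow $2$-subgroup of $G_{ab}$ has one of the types listed in Theorem \ref{types}, then $D_4(G)=\gamma_4(G)$.
\end{corollary}

\section{The minimal order}

Let $A$ be a finite abelian $2$-group and $K\leq A$ a subgroup carrying an alternating form $\omega$ with radical $R$. A {\it Lagrangian} is a maximal isotropic subgroup of $K$. Recall that an isotropic subgroup $L$ is Lagrangian if and only if $|L|^2=|K||R|$. Every isotropic subgroup $I\geq R$ is the intersection of the Lagrangians containing it, since $I^\perp/I$ is a direct sum of two Lagrangians.

An element of order $2$ in an abelian $2$-group $X$ has {\it depth} $h$ if it lies in $2^{h-1}X\setminus2^hX$. Factoring it out lowers one invariant from $h$ to $h-1$. Let $c_h(X)$ denote the number of invariants of $X$ which are at least $h$.

\begin{lemma}\label{neighbour}
Let $L$ be a Lagrangian. Suppose that $K/L$ contains an element of order $2$ whose depth in $A/L$ is $h\geq2$, and that $h-1$ is not an invariant of $A/L$. Then $c_h(A/L')<c_h(A/L)$ for some Lagrangian $L'$.
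\end{lemma}

\begin{proof}
Let $a\in K$ represent the given element, and put $L_0=L\cap a^\perp$. Then $L_0$ has index $2$ in $L$ and contains $2a$. So $N=\langle L,a\rangle/L_0$ is a four-group in $A/L_0$, and its three subgroups of order $2$ correspond to Lagrangians.

Let $h_0$ be the depth in $A/L_0$ of the generator of $L/L_0$. Factoring out $N$ lowers only $c_{h_0}$ and $c_h$, so every non-zero element of $N$ has depth $h_0$ or $h$. If all three had depth $h_0$, then $N$ would be the socle of a direct summand of type $(h_0,h_0)$. We would then have $h=h_0$, and $h-1$ would be an invariant of $A/L$. Hence some element of $N$ has depth $h\neq h_0$, and it gives the required $L'$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
The least order of a group $G$ with $D_4(G)\neq\gamma_4(G)$ is $2^{36}$.
\end{theorem}

\begin{proof}
Let $G$ be such a group of least order, and let $w\in D_4(G)\setminus\gamma_4(G)$. In view of Theorem \ref{example}, we must derive a contradiction from $|G|<2^{36}$.

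By minimality, $\gamma_4(G)=1$ and $w$ lies in every non-trivial normal subgroup. Hence $G$ is a $p$-group with cyclic centre, and $p=2$ by \cite{Passi}. Let $Z$ be the intersection of $G'$ with the centre, and put $|Z|=2^z$. Then $w\in\gamma_3(G)\leq Z$.

Choose $\lambda\in(G')^*$ injective on $Z$, and let $A,B,K,\omega$ be as in Section 2. Then $B\cong G'/Z$ and $2^zB=0$. So $2^{2z}\lambda=0$, and $2^{2z}\omega=0$ by Proposition \ref{linear}(iv). Let $R$ be the radical of $\omega$ on $K$. For all Lagrangians $L$ the groups $A/L$ have the same length $m$, and since $A/K\cong B$,
\begin{equation}\label{order}
|G|=2^z|A||B|,\qquad |A||B|=2^{2m}|R|.
\end{equation}
By Proposition \ref{obstruction}, neither $A$ nor any $A/L$ has a type listed in Theorem \ref{types}.

The subgroup $2^zA$ of $K$ is isotropic. If $L$ is a Lagrangian containing it, then the largest invariant $f_1$ of $A/L$ is at most $z$, and \eqref{order} gives $2m+f_1\leq35$. Parts (i) and (v) of Theorem \ref{types} now force $f_1\geq6$. Therefore $z\geq6$, and
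\begin{equation}\label{bound}
|A||B|\leq2^{29},\qquad m\leq14.
\end{equation}

For every Lagrangian $L$, the invariants of $A/L$ satisfy
\begin{equation}\label{shape}
f_3\geq2,\qquad f_2\geq4,\qquad f_1\geq f_2+2.
\end{equation}
The first two inequalities come from parts (ii) and (i) of Theorem \ref{types}. If the third failed, then parts (iii) and (v) would leave only the type $(6,5,3)$, which is excluded by (iv). The type $(6,4,3)$ is excluded as well. So if $m\leq13$, the type of $A/L$ is
\begin{equation}\label{list}
(6,4,2),\qquad(7,4,2)\qquad\text{or}\qquad(6,4,2,1).
\end{equation}

Let $f\geq6$ be the least value of $f_1$ over all Lagrangians, and call $L$ {\it minimal} if it attains this value. The minimal Lagrangians are those containing $2^fA$, so their intersection is $2^fA+R$. If $L$ is minimal, then Lemma \ref{neighbour} and \eqref{shape} show that $K/L$ meets $2^{f-1}(A/L)$ trivially. Hence $B\cong A/K$ has exponent $2^f$.

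Let $(a_1,a_2,\dots)$ be the type of $A$. The group $B$ is a quotient of $\Lambda^2(A)$, which has type $(a_2,a_3,a_3,\dots)$. Consequently
\begin{equation}\label{top}
a_2\geq f,\qquad\text{and}\qquad a_3\geq4\ \text{ if }\ c_4(B)\geq2.
\end{equation}

Suppose that, for some $j\leq f$, we have $|2^j(A/L)|=|2^jB|$ for all minimal $L$. Then the surjection $2^j(A/L)\to2^j(A/K)$ is injective, and so $K\cap2^jA$ lies in every minimal $L$. It therefore lies in $2^fA+R$, which gives
\begin{equation}\label{radical}
|2^jA/2^fA|\leq|2^jB|\,|R|.
\end{equation}
There are three cases.

\medskip\noindent
{\it Case 1: $m=14$.} For minimal $L$, the group $2^{f-2}(A/L)$ is cyclic of order $4$ by \eqref{shape}. So is its quotient $2^{f-2}(A/K)$, since $B$ has exponent $2^f$. By \eqref{top} and \eqref{radical}, $16\leq4|R|$. Thus $|A||B|\geq2^{30}$ by \eqref{order}.

\medskip\noindent
{\it Case 2: $m=13$ and $f=6$.} For minimal $L$, the group $A/L$ has type $(6,4,2,1)$. By Lemma \ref{neighbour} and \eqref{shape}, no element of order $2$ in $K/L$ has depth $4$ or $6$. Hence $K/L$ meets $8(A/L)$ trivially, and the two largest invariants of $B$ are $6$ and $4$. Therefore $|4(A/L)|=|4B|=2^6$, while $|4A/64A|\geq2^{10}$ by \eqref{top}. Now \eqref{radical} gives $|R|\geq2^4$, and again $|A||B|\geq2^{30}$.

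\medskip\noindent
{\it Case 3: $m=12$, or $m=13$ and $f=7$.} By \eqref{list}, $A/L$ has type $(f,4,2)$ for every Lagrangian $L$. Lemma \ref{neighbour} then shows that $K=L$. So $B$ has type $(f,4,2)$, and $|B|\geq2^{12}$. By \eqref{top}, $a_1\geq a_2\geq6$ and $a_3\geq4$. The only such types of length at most $17$ are $(6,6,4)$, $(7,6,4)$, $(6,6,5)$ and $(6,6,4,1)$, and all of them are excluded by Theorem \ref{types}(iv). Hence $|A|\geq2^{18}$ and $|A||B|\geq2^{30}$.

\medskip
Each case contradicts \eqref{bound}, and the theorem is proved.
\end{proof}

\end{document}
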